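\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ep}{\mathrm{E}}
\newcommand{\Eb}{\overline{\mathrm{E}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mI}{\mathcal{I}}
\renewcommand{\Pr}{\mathrm{P}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[L\'evy densities under microstructure noise]{Minimax rates and bootstrap confidence bands for L\'evy densities under microstructure noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

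\begin{abstract}
A L\'evy process is observed at $n$ times with spacing $\Delta\le1$, and each observation carries noise of unknown distribution. We determine the minimax rate for estimating an $r$-H\"older L\'evy density uniformly on an interval away from the origin, assuming about the design only that $T=n\Delta\to\infty$. For noise of fixed size with finite fourth moment and finite Fisher information, the rate of a continuous noise-free record is attainable if and only if $T\Delta^{(2r+1)/4}=O(\log T)$. Beyond this threshold two further regimes appear. At fixed $\Delta$ the minimax rate is $(\log n)^{-r/3}$, and Gaussian noise is not least favorable. One spectral estimator attains the rate in all regimes without knowing $r$. Up to a logarithmic factor from the threshold, we also construct asymptotically exact bootstrap confidence bands that are, to first order, no wider than the classical bands based on exactly observed jumps. They remain valid under stochastic volatility and dependent noise, provided that these are independent of the jumps.
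\end{abstract}

\maketitle

\section{Introduction}

The L\'evy density of a price process tells how often jumps of each size occur. Jumps are best separated from each other and from diffusive movements at the highest available frequency. At that frequency, however, recorded prices are contaminated by microstructure noise \citep{AJ14}. For volatility, the cost of noise has long been known: the optimal rate drops from $n^{-1/2}$ to $n^{-1/4}$ \citep{GJ01}. For the L\'evy density, the usual remedy is to discard data. \citet{KK20}, whose bootstrap confidence bands are our starting point, exclude noise and have five-minute returns in mind. This paper determines what noise costs, and how to do inference with all the data.

Our setting is the following. Let $L_t=\gamma t+\sigma B_t+J_t$, where $B$ is a Brownian motion and $J$ is an independent, centered, square integrable pure-jump L\'evy process with L\'evy density $\rho$. Thus $\Ep[e^{\ii uL_t}]=e^{t\psi(u)}$, where
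\[
\psi(u)=\ii u\gamma-\frac{\sigma^2u^2}{2}+\int_\R(e^{\ii ux}-1-\ii ux)\rho(x)dx .
\]
We observe
\begin{equation}\label{eq:model}
X_j=L_{j\Delta}+\tau\varepsilon_j,\qquad j=1,\dots,n,
\end{equation}
where the $\varepsilon_j$ are i.i.d.\ with unknown law $F$ and independent of $L$. The spacing $\Delta$ and the noise scale $\tau$ may depend on $n$ in any way such that
\[
\sqrt\Delta\le\tau\le1\qquad\text{and}\qquad T=n\Delta\to\infty .
\]
The main case is $\tau=1$. We estimate $\rho$ uniformly on a compact interval $I\not\ni0$, near which $\rho$ has H\"older smoothness $r>0$.

Put
\[
v=\tau\sqrt\Delta,\qquad Q=\frac{Tv^{r+1/2}}{\log T},\qquad\lambda=\log(e+Q).
\]
Our main theorem states that, over noise laws with bounded fourth moment, the minimax rate is $h_*^r$, where $h_*=h_1\vee h_2\vee h_3$ and
\begin{equation}\label{eq:rate}
h_1=\Big(\frac{\log T}{T}\Big)^{1/(2r+1)},\qquad h_2=\Big(\frac{\tau\sqrt\Delta}{\lambda}\Big)^{1/2},\qquad h_3=\Big(\frac{\tau\Delta}{\lambda}\Big)^{1/3}.
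\end{equation}
The upper and lower bounds agree up to constants, also in the transitions between regimes. Here $h_1^r$ is the rate available when every jump in $[0,T]$ is seen exactly. It can be attained from noisy data if and only if $Q$ is bounded, and we prove that this threshold is the same for every individual noise law with finite Fisher information. The term $h_2$ says that noise blurs each jump like a Gaussian error with variance of order $\tau\sqrt\Delta$. The term $h_3$ is absent for Gaussian noise. It is caused by noise whose characteristic function has compact support. For such noise ordinary deconvolution is not identified, and yet $\rho$ can be estimated consistently. When $Q(\log T)^2\to0$, we further obtain bootstrap bands with asymptotically exact coverage. For these bands the diffusive part and the noise may be replaced by any sequence that is independent of $J$ and satisfies a moment bound.

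Without noise there is a large literature. Spectral estimators are studied by \citet{NR09}, \citet{CG11} and \citet{NRST16}, and pathwise estimators by \citet{DM21}. Confidence bands are constructed by \citet{Fi11} and \citet{KK20}, and for L\'evy-driven moving averages by \citet{BIO22}. With noise, the closest work is \citet{Ve14}. He adapts the pre-averaging method \citep{JLMPV09} to the tail function of the L\'evy measure, and recovers the noise-free asymptotics at sufficiently high frequency. \citet{LM12} detect individual jumps at the scale $\Delta^{1/4}$, and \citet{JT18} use characteristic functions of pre-averaged returns to estimate volatility and jump activity. We know of no earlier minimax theory or confidence band for the L\'evy density in model \eqref{eq:model}.

The proofs rest on two observations. The first is that differences of local averages taken at two lags have characteristic functions whose ratio is \emph{exactly} that of an increment of $L$. The noise law and the distortion caused by averaging cancel together. Removing an unknown error by a ratio is familiar from deconvolution with an auxiliary sample \citep{Ne97}, and \citet{Ga24} uses it for independent copies of a noisy compound Poisson process. Our analysis of the resulting estimator follows the plan of \citet{KK20}: linearization, and then the Gaussian approximation approach of \citet{CCK14}. The second observation is that a change in the size of a jump can be imitated exactly by a shift of the Brownian increments and the noise. Repeated integration by parts along this shift bounds the information in the full dependent sample. We combine it with the representation of a score as a conditional expectation \citep[cf.][]{Go01} and with oscillating alternatives of the kind used by \citet{Fa91}.

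Section \ref{sec:est} defines the estimator and Section \ref{sec:band} the bands. Section \ref{sec:main} states the theorems, Section \ref{sec:ex} gives examples, and Section \ref{sec:concl} lists what remains open. The proofs are in the appendices.

\subsection{Notation}
We write $\|g\|_A=\sup_A|g|$ and $\varphi_g(u)=\int e^{\ii ux}g(x)dx$. The expression $(\log\varphi)''$ stands for $\varphi''/\varphi-(\varphi'/\varphi)^2$. If $p$ is the integer with $p<r\le p+1$, then $\|g\|_{C^r(A)}$ is the sum of $\|g\|_A,\dots,\|g^{(p)}\|_A$ and the $(r-p)$-H\"older constant of $g^{(p)}$ on $A$. The positive constants $c,C$ may change from line to line and never depend on $n,\Delta,\tau$ or the bandwidth. We write $a\lesssim a'$ for $a\le Ca'$, and $a\asymp a'$ if both $a\lesssim a'$ and $a'\lesssim a$.

\section{Spectral estimation from noisy observations}\label{sec:est}

Take integers $m\ge k\ge1$, and let $\bar X_j=k^{-1}(X_{j+1}+\dots+X_{j+k})$. Split the sample into $N=\lfloor n/(2k+m)\rfloor$ blocks with offsets $j_b=(b-1)(2k+m)$, and set
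\begin{equation}\label{eq:UV}
V_b=\bar X_{j_b+k}-\bar X_{j_b},\qquad U_b=\bar X_{j_b+k+m}-\bar X_{j_b},\qquad \ell=m\Delta .
\end{equation}
Under \eqref{eq:model} the pairs $(U_b,V_b)$, $b=1,\dots,N$, are i.i.d. The contribution of $L$ to $V_b$ is a weighted sum of consecutive increments, with weights
\begin{equation}\label{eq:weights}
\tfrac1k,\ \tfrac2k,\ \dots,\ \tfrac{k-1}k,\ 1,\ \tfrac{k-1}k,\ \dots,\ \tfrac1k .
\end{equation}
For $U_b$ the weights are the same, with $m$ more ones in the middle. The contributions of the noise to $U_b$ and $V_b$ have the same law. Hence the characteristic functions satisfy
\begin{equation}\label{eq:identity}
\begin{split}
\varphi_V(u)&=|\varphi_\varepsilon(\tau u/k)|^{2k}\exp\Big\{\Delta\psi(u)+2\Delta\sum_{j=1}^{k-1}\psi(ju/k)\Big\},\\
\varphi_U(u)&=e^{\ell\psi(u)}\varphi_V(u).
\end{split}
\end{equation}
On any bounded interval, $\varphi_V$ has no zero once $k$ is large. So the law of $(X_j)_{j\ge1}$ determines $\psi$, for every $\Delta$ and every noise law.

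Fix a kernel $W$ whose Fourier transform $\varphi_W$ is even and $C^\infty$, takes values in $[0,1]$, is supported in $[-1,1]$, and equals one near zero. Let $\hat\varphi_U,\hat\varphi_V$ be the empirical characteristic functions of $(U_b)$ and $(V_b)$. Since $-\psi''(u)=\sigma^2+\int e^{\ii ux}x^2\rho(x)dx$, we define, for a bandwidth $h\in(0,1/4]$,
\begin{equation}\label{eq:est}
\hat\rho_h(x)=\frac{-1}{2\pi\ell x^2}\int_\R e^{-\ii ux}\big\{(\log\hat\varphi_U)''(u)-(\log\hat\varphi_V)''(u)\big\}\varphi_W(uh)du .
\end{equation}
We set $\hat\rho_h=0$ if $\hat\varphi_U\hat\varphi_V$ has a zero in $[-1/h,1/h]$. The window and the lag are tied to $h$ by
\begin{equation}\label{eq:tuning}
k=\Big\lceil\frac{\tau}{\sqrt\Delta}\vee\frac{M\tau}{h}\Big\rceil,\qquad m=k+\Big\lceil\frac{\theta h^2}{\Delta}\Big\rceil,\qquad\theta=\sqrt{\Gamma(h)}+\frac1{\log(1/h)},
\end{equation}
where $M\ge3$ is the constant in Assumption \ref{as:iid} below, and
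\[
\Gamma(h)=\frac{\tau\sqrt\Delta}{h^2}+\frac{\tau\Delta}{h^3}
\]
measures the ill-posedness at resolution $h$. The first term in $k$ is the usual pre-averaging window. The second keeps the argument of $\varphi_\varepsilon$ in \eqref{eq:identity} small, and it produces the cubic term in $\Gamma$.

\subsection{Bandwidth selection}
We use the rule of \citet{GL11}. For a constant $C_0\ge1$, let
\[
\omega(h)=C_0e^{C_0\Gamma(h)}\sqrt{\frac{\log T}{Th}},\qquad\mathcal H=\{h=2^{-j}:\ j\ge2,\ \omega(h)\le1\},
\]
\[
A(h)=\max_{h'\in\mathcal H,\,h'\le h}\big(\|\hat\rho_h-\hat\rho_{h'}\|_I-2\omega(h')\big)_+ .
\]
Let $\hat h$ minimize $A(h)+2\omega(h)$ over $\mathcal H$, and put $\hat\rho=\hat\rho_{\hat h}$.

\section{Construction of confidence bands}\label{sec:band}

Here $h$ is deterministic. For $Y\in\{U,V\}$ let
\[
K_Y(z)=\frac1{2\pi}\int_\R e^{-\ii uz}\frac{\varphi_W(u)}{\varphi_Y(u/h)}du,
\]
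and put
\[
H_b(x)=U_b^2K_U\Big(\frac{x-U_b}h\Big)-V_b^2K_V\Big(\frac{x-V_b}h\Big).
\]
We will show that the leading stochastic term of $x^2\hat\rho_h(x)$ is
\[
S(x)=\frac1{N\ell h}\sum_{b=1}^N\{H_b(x)-\Ep[H_b(x)]\}.
\]
Define $\hat K_Y$ and $\hat H_b$ by putting $\hat\varphi_Y$ in place of $\varphi_Y$, and let $\hat s^2(x)=N^{-1}\sum_b\hat H_b(x)^2$. Draw i.i.d.\ standard normal $\xi_1,\dots,\xi_N$ independently of the data, and form the multiplier process
\[
\hat{\mathbb G}(x)=\frac1{\hat s(x)\sqrt N}\sum_{b=1}^N\xi_b\hat H_b(x).
\]
For $\alpha\in(0,1)$, let $\hat c$ be the conditional $(1-\alpha)$-quantile of $\|\hat{\mathbb G}\|_I$ given the data. Our band is
\[
\hat{\mathcal C}_{1-\alpha}(x)=[\hat\rho_h(x)-\hat w(x),\ \hat\rho_h(x)+\hat w(x)],\qquad\hat w(x)=\frac{\hat c\,\hat s(x)}{x^2\sqrt N\ell h}.
\]

\section{Main results}\label{sec:main}

Fix $M\ge3$, a compact interval $I$ of positive length, and a compact interval $I'\not\ni0$ whose interior contains $I$. Let $\mR_r$ be the set of L\'evy densities with
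\[
\int_\R(x^2+x^4)\rho(x)dx\le M,\qquad\|x^4\rho\|_\R\le M,\qquad\|\rho\|_{C^r(I')}\le M .
\]

\subsection{Minimax rates}

\begin{assumption}\label{as:iid}
Model \eqref{eq:model} holds with $\rho\in\mR_r$, $|\gamma|\vee\sigma\le M$ and $\Ep[\varepsilon_1^4]\le M$.
\end{assumption}

Smoothness is required only near $I$, and the small jumps may have any activity. The noise may be discrete or zero, so $\tau$ is only an upper bound on its scale.

We call $\epsilon_n$ an \emph{upper rate} for a class of models if some estimator $\tilde\rho$ and some constant $C$ satisfy $\sup\Pr\{\|\tilde\rho-\rho\|_I>C\epsilon_n\}\to0$, the supremum being over the class. Let $\Pr_{\rho,F}$ denote model \eqref{eq:model} with $\gamma=0$ and $\sigma=1$. We call $\epsilon_n$ a \emph{lower rate at $F$} if for every $\eta>0$ there is $c>0$ such that
\[
\liminf_{n\to\infty}\ \inf_{\tilde\rho}\ \sup_{\rho\in\mR_r}\Pr_{\rho,F}\{\|\tilde\rho-\rho\|_I\ge c\epsilon_n\}\ge1-\eta .
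\]
The infimum is over all estimators based on $X_1,\dots,X_n$, which may therefore use $F$, $\gamma$ and $\sigma$. An \emph{upper rate at $F$} is an upper rate for $\{\Pr_{\rho,F}:\rho\in\mR_r\}$.

\begin{theorem}[Minimax rate]\label{thm:minimax}
Let $h_*$ be given by \eqref{eq:rate}.
\begin{enumerate}
\item[(a)] There is $C_0$, depending only on $M$, $I$ and $W$, such that for every $r>0$ the estimator $\hat\rho$ attains the upper rate $h_*^r$ for the class of all models satisfying Assumption \ref{as:iid}.
\item[(b)] There is a fixed noise law $F^\star$, with fourth moment at most $3$, at which $h_*^r$ is a lower rate for every $r>0$.
\end{enumerate}
\end{theorem}

The next theorem shows that the threshold and the second regime are not due to a worst-case choice of noise. If a positive density $f$ extends analytically to a strip around the real axis, put
\[
\chi(z)=\int_\R\frac{|f(x+z)|^2}{f(x)}dx
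\]
for complex $z$. We call its law \emph{analytic} if $\chi$ is bounded near $z=0$.

\begin{theorem}[A given noise law]\label{thm:given}
Fix a law $F$ with fourth moment at most $M$.
\begin{enumerate}
\item[(a)] Suppose that $F$ has an absolutely continuous density $f$ with $\int(f')^2/f<\infty$. Then $(v\log T/T)^{r/(2r+3)}$ is a lower rate at $F$. Moreover, $(\log T/T)^{r/(2r+1)}$ is an upper rate at $F$ if and only if $Q=O(1)$.
\item[(b)] Suppose that $F=N(0,1)$, or that $F$ is analytic and $\sqrt\Delta\log T=o(\tau)$. Then $(h_1\vee h_2)^r$ is both an upper and a lower rate at $F$.
\end{enumerate}
\end{theorem}

\begin{remark}[Optimal width of honest bands]\label{rem:honest}
By Theorem \ref{thm:minimax}(a), the band $\hat\rho\pm Ch_*^r$ has coverage tending to one uniformly under Assumption \ref{as:iid}. Conversely, take any band with uniform asymptotic coverage at least $1-\alpha$, and apply part (b) to its midpoint. For some $\rho\in\mR_r$, its maximal width is at least $ch_*^r$ with probability at least $1-\alpha-\eta-o(1)$. So $h_*^r$ is also the optimal width of honest bands.
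\end{remark}

\subsection{Validity of bootstrap confidence bands}
Write $X_j=J_{j\Delta}+Z_j$, so that $Z$ collects everything except the jumps. Since \eqref{eq:UV} is linear, we have corresponding decompositions $U_b=U_b^J+U_b^Z$ and $V_b=V_b^J+V_b^Z$. For the bootstrap, model \eqref{eq:model} can be replaced by the following.

\begin{assumption}\label{as:gen}
We have $\rho\in\mR_r$, the sequence $(Z_j)$ is independent of $J$, and for a fixed integer $q>r+3$ and a fixed constant $M'$,
\[
\max_{b\le N}\Ep\big[|U_b^Z|^q+|V_b^Z|^q\big]\le M'\ell^{q/2}.
\]
\end{assumption}

No stationarity or mixing is assumed, and \eqref{eq:identity} may fail. The estimator still works because $Z$ adds to $\log\varphi_U$ and $\log\varphi_V$ only slowly varying functions of $u$. Their contribution to \eqref{eq:est} is concentrated near $x=0$.

\begin{theorem}[Validity of bootstrap confidence bands]\label{thm:boot}
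Suppose that
\[
\tau\sqrt\Delta=o(h^2),\qquad Th\ge T^\delta\ \text{ for some }\delta>0,\qquad Th^{2r+1}\log T\to0 .
\]
Then, uniformly over the models that satisfy $\inf_I\rho\ge1/M$ and either Assumption \ref{as:iid} or Assumption \ref{as:gen},
\[
\Pr\{\rho(x)\in\hat{\mathcal C}_{1-\alpha}(x)\ \text{for all }x\in I\}\to1-\alpha,
\]
and, uniformly in $x\in I$,
\begin{equation}\label{eq:width}
\hat w(x)\le(1+o_\Pr(1))\Big(\frac{2\log(1/h)\,\rho(x)\int W^2}{Th}\Big)^{1/2}.
\end{equation}
\end{theorem}

The right side of \eqref{eq:width} is the first-order half-width of the band of \citet{BR73} for a kernel estimator computed from the exact jump sizes. A bandwidth as in the theorem exists if and only if $Q(\log T)^2\to0$. Up to the logarithms, which come from undersmoothing, this is the threshold of Theorem \ref{thm:given}(a).

\section{Examples}\label{sec:ex}

\begin{example}[\textbf{Sampling schemes}]
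Let $\tau=1$ and $T=n^a$ with $0<a\le1$. The minimax rate is
\[
\begin{cases}
(\log T/T)^{r/(2r+1)}&\text{if }a\le(2r+1)/(2r+5),\\
\Delta^{r/4}(\log n)^{-r/2}&\text{if }(2r+1)/(2r+5)<a<1,\\
(\log n)^{-r/3}&\text{if }a=1 .
\end{cases}
\]
For Gaussian noise only the last line changes, to $(\log n)^{-r/2}$. If $n$ is given and $\Delta$ can be chosen, minimizing $h_*$ gives $\Delta\asymp(\log n/n)^{4/(2r+5)}$. The best rate obtainable from $n$ equidistant noisy observations is therefore $(\log n/n)^{r/(2r+5)}$.
\end{example}

\begin{example}[\textbf{Noise laws}]
The logistic law and Student laws with more than four degrees of freedom are analytic, since $|f(x+z)|\le Cf(x)$ for small $|z|$. With $\tau=1$ and $\Delta=o((\log T)^{-2})$, they have the same rate as Gaussian noise. The Laplace law is covered by Theorem \ref{thm:given}(a).
\end{example}

\begin{example}[\textbf{Stochastic volatility and dependent noise}]
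Let
\[
Z_j=\int_0^{j\Delta}\gamma_tdt+\int_0^{j\Delta}\sigma_tdB_t+\tau\varepsilon_j
\]
be independent of $J$. Suppose that $\sup_t\Ep[|\gamma_t|^q+|\sigma_t|^q]\le C$, and that $\Ep[|\varepsilon_{j+1}+\dots+\varepsilon_{j+k}|^q]\le Ck^{q/2}$ for all $j,k$. By the Burkholder--Davis--Gundy inequality, the $L^q$ norms of $U_b^Z$ and $V_b^Z$ are at most $C(\ell+\sqrt\ell+\tau/\sqrt k)$. Under the conditions of Theorem \ref{thm:boot} this is $O(\sqrt\ell)$, by \eqref{eq:scales} below, so Assumption \ref{as:gen} holds. The volatility may be rough, nonstationary and correlated with $B$. The noise may be heteroskedastic, serially dependent and correlated with $B$ and $\sigma$.
\end{example}

\section{Conclusion}\label{sec:concl}

We have found the minimax rate for the L\'evy density under noise, and the exact condition under which noise does not affect the rate. Three questions are left open. Beyond the threshold, our rate-optimal bands are the conservative ones of Remark \ref{rem:honest}. For irregular noise, such as the one-sided noise of \citet{BJR16}, our upper bounds hold but may not be optimal. Finally, we do not cover volatility or noise that reacts to the jumps.

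\appendix

\section{Proofs of Theorems \ref{thm:minimax}(a) and \ref{thm:boot}}

Throughout this appendix, $T$ is large, $Th\ge\log T$ and $\Gamma=\Gamma(h)\le\log T$. This holds for $h\in\mathcal H$ and under the conditions of Theorem \ref{thm:boot}. We write $a\preceq a'$ for $a\le Ce^{C\Gamma}a'$. From \eqref{eq:tuning} and $\tau\ge\sqrt\Delta$,
\begin{equation}\label{eq:scales}
\tau^2/k\le v\le k\Delta\le2Mh^2\Gamma,\qquad k\Delta\le\ell,\qquad h^3\le\theta h^2\le\ell\le h^2(4M\Gamma+\theta).
\end{equation}
In particular $\ell\preceq h^2$ and $T/6\le N\ell\le T$.

Let $Y$ stand for $U$ or $V$. The $Y_b^J$ are i.i.d., centered and infinitely divisible without Gaussian part. Their L\'evy densities are
\[
\mu_V(z)=\Delta\sum_g\rho(z/g)/g,\qquad\mu_U=\mu_V+\ell\rho,
\]
where $g$ runs through the list \eqref{eq:weights}. Hence
\begin{equation}\label{eq:mu}
\int(z^2+z^4)\mu_Y(z)dz\lesssim\ell,\qquad\|z^4\mu_U\|_\R\lesssim\ell,\qquad\|z^4\mu_V\|_\R\lesssim k\Delta .
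\end{equation}
We write $e^{\Psi_Y}$ for the characteristic function of $Y_b^J$.

To treat both assumptions together, we allow the blocks to have different laws. Let $\Eb[g(Y)]=N^{-1}\sum_b\Ep[g(Y_b)]$, and define $\varphi_Y(u)=\Eb[e^{\ii uY}]$. Let $\rho_h$ be \eqref{eq:est} with $\varphi_Y$ in place of $\hat\varphi_Y$. We work under the following condition.

\medskip
\noindent\textbf{Condition (C).} The pairs $(U_b^Z,V_b^Z)$ are independent of each other and of $J$, and for $Y\in\{U,V\}$,
\[
\Eb[(Y^Z)^4]\preceq\ell^2,\qquad\|1/\varphi_Y\|_{[-1/h,1/h]}\preceq1 .
\]
Together with \eqref{eq:mu}, this gives $\Eb[Y^2]\preceq\ell$ and $\Eb[Y^4]\preceq\ell$.

\subsection{Auxiliary lemmas}

\begin{lemma}\label{lem:bias}
Condition (C) holds, and $\|\rho_h-\rho\|_I\le C_rh^r$, in each of the following cases.
\begin{enumerate}
\item[(i)] Assumption \ref{as:iid} holds. The constants in (C) then depend only on $M$.
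\item[(ii)] $\rho\in\mR_r$, $h\to0$, $\Gamma\to0$, and $Z$ is deterministic with $\Eb[|U^Z|^q+|V^Z|^q]\le\kappa\ell^{q/2}$ for a constant $\kappa$ and an integer $q>r+3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The drift, the Brownian motion and the noise give $\Ep[(Y^Z)^4]\lesssim\ell^4+\ell^2+\tau^4/k^2\preceq\ell^2$. For $|t|\le1/M$,
\[
|\varphi_\varepsilon(t)|^2\ge1-t^2\Var(\varepsilon_1)\ge e^{-2\sqrt Mt^2}.
\]
This applies to $t=\tau u/k$ when $|u|\le1/h$. Since $|\operatorname{Re}\psi(u)|\le Cu^2$, \eqref{eq:identity} and \eqref{eq:scales} give $|\varphi_Y(u)|\ge e^{-C\ell/h^2}$ there. This proves (C).

Let $W_h=h^{-1}W(\cdot/h)$. By \eqref{eq:identity}, $x^2\rho_h=W_h*(y^2\rho)+\sigma^2W_h$. The function $W$ is a Schwartz function with integral one, and all its higher moments vanish. So $\|W_h\|_I\lesssim h^r$, and for $x\in I$ the part of the convolution over $y\notin I'$ is $O(h^r)$. On $I'$ replace $y^2\rho(y)$ by its Taylor polynomial at $x$, and then extend the integral to $\R$. Each step costs $O(h^r)$, and the result is $x^2\rho(x)$.

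(ii) The moment bound follows from $q\ge4$. We have $\varphi_Y(u)=e^{\Psi_Y(u)}a_Y(uh)$, where $a_Y(t)=\Eb[e^{\ii tY^Z/h}]$. Since $\ell/h^2\to0$, we have $a_Y\to1$ in $C^q[-1,1]$ and $\|\Psi_Y\|_{[-1/h,1/h]}\to0$. This proves (C). The factors $e^{\Psi_Y}$ contribute $W_h*(y^2\rho)$ to $x^2\rho_h$, which is treated as in (i). Up to sign, $a_Y$ contributes
\[
\frac{h}{2\pi\ell}\int e^{-\ii tx/h}(\log a_Y)''(t)\varphi_W(t)dt .
\]
After $q-2$ integrations by parts, this is bounded on $I$ by $Ch^{q-1}/\ell\le Ch^{q-3}\log(1/h)\lesssim h^r$.
\end{proof}

\begin{lemma}\label{lem:kernel}
Under (C), $(1+z^2)(|K_Y(z)|+|K_Y'(z)|)\preceq1$ for all $z$. Consequently $\|H_b\|_I\preceq1$ and $\|H_b'\|_I\preceq1/h$.
\end{lemma}

\begin{proof}
For $j=1,2$, the $j$th derivative of $u\mapsto\varphi_Y(u/h)$ is bounded by $\Eb[|Y/h|^j]\preceq1$. So $\varphi_W(u)/\varphi_Y(u/h)$ has $C^2$ norm $\preceq1$, and two integrations by parts give the first claim. The second follows from $y^2\le2x^2+2((x-y)/h)^2$.
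\end{proof}

The next lemma bounds variances without requiring $Y$ to have a density.

\begin{lemma}\label{lem:local}
Uniformly in $y\in\R$,
\begin{equation}\label{eq:local}
\Big|\Ep\Big[(Y^J)^4W^2\Big(\frac{y-Y^J}h\Big)\Big]-\Ep\int W^2\Big(\frac{y-Y^J-z}h\Big)z^4\mu_Y(z)dz\Big|\preceq\frac{\ell^2}h .
\end{equation}
If (C) holds and $|K(z)|\le(1+z^2)^{-1}$, then
\begin{equation}\label{eq:varbound}
\sup_{x\in\R}\Eb\Big[Y^4K^2\Big(\frac{x-Y}h\Big)\Big]\preceq h\|z^4\mu_Y\|_\R+\frac{\ell^2}h\preceq\ell h .
\end{equation}
\end{lemma}

\begin{proof}
With $\Psi=\Psi_Y$,
\[
\Ep[(Y^J)^4e^{\ii uY^J}]=e^{\Psi}\{\Psi^{(4)}+4\Psi'''\Psi'+3(\Psi'')^2+6\Psi''(\Psi')^2+(\Psi')^4\}(u).
\]
The Fourier transform of $W^2$ is bounded and supported in $[-2,2]$. Insert the Fourier inversion formula for $W^2$ in the first expectation of \eqref{eq:local}. The term $e^\Psi\Psi^{(4)}$ gives exactly the second expectation. For $|u|\le2/h$ we have $|e^\Psi|\le1$, $|\Psi'|\lesssim\ell/h$ and $|\Psi''|+|\Psi'''|\lesssim\ell$, by \eqref{eq:mu}. So the other terms contribute at most $C(\ell^2/h+\ell^3/h^2+\ell^4/h^4)\preceq\ell^2/h$.

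Since $W^2$ is bounded below near zero, \eqref{eq:local} yields
\[
\sup_y\Ep[(Y^J)^41\{|Y^J-y|\le h\}]\preceq h\|z^4\mu_Y\|_\R+\ell^2/h .
\]
Using $Y^4\le8(Y^J)^4+8(Y^Z)^4$ and conditioning on $Y^Z$, we get the same bound for $\sup_y\Eb[Y^41\{|Y-y|\le h\}]$. Sum it over $y=x+jh$, $j\in\mathbb Z$, with weights $C(1+j^2)^{-2}$.
\end{proof}

\begin{lemma}\label{lem:lin}
Assume (C). Let $\Omega$ be the event that $|\hat\varphi_Y/\varphi_Y-1|\le1/2$ on $[-1/h,1/h]$ for $Y=U,V$. Then
\[
\Ep\|\hat\varphi_Y-\varphi_Y\|_{[-1/h,1/h]}\preceq N^{-1/2},\qquad\Pr(\Omega^c)\preceq T^{-1/2},
\]
and $\Ep[1_\Omega\|x^2(\hat\rho_h-\rho_h)-S\|_I]\preceq T^{-1/2}$.
\end{lemma}

\begin{proof}
Drop the subscript $Y$, and let $D=\hat\varphi-\varphi$. By independence, at each $u$,
\[
\Ep|D|^2\le1/N,\qquad\Ep|D'|^2\preceq\ell/N,\qquad\Ep|\hat\varphi''|^2\preceq\ell^2+\ell/N\preceq\ell^2,
\]
and $|\varphi'|\preceq\sqrt\ell$. As $D(0)=0$, we have $\|D\|_{[-1/h,1/h]}\le\int_{-1/h}^{1/h}|D'|$. The expectation of this integral is $\preceq h^{-1}\sqrt{\ell/N}\preceq N^{-1/2}\preceq T^{-1/2}$. The first two claims follow, the second by Markov's inequality.

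Put $E=\hat\varphi'/\hat\varphi-\varphi'/\varphi=(D'-D\varphi'/\varphi)/\hat\varphi$. Then
\[
(\log\hat\varphi)''-(\log\varphi)''-\frac{D''}\varphi=-\frac{\hat\varphi''D}{\varphi\hat\varphi}-E\Big(E+\frac{2\varphi'}\varphi\Big).
\]
When inserted in \eqref{eq:est}, the terms $D''/\varphi$ produce $S(x)/x^2$. By the Cauchy--Schwarz inequality, $1_\Omega$ times the modulus of the right side has expectation $\preceq\ell N^{-1/2}$ for $|u|\le1/h$. Integrating over $u$ and dividing by $\ell$ gives a bound $\preceq h^{-1}N^{-1/2}\preceq T^{-1/2}$.
\end{proof}

\begin{lemma}\label{lem:var}
Let $s^2(x)=N^{-1}\sum_b\Var(H_b(x))$. If (C) holds, $\rho\in\mR_r$, $h\to0$ and $\Gamma\to0$, then uniformly in $x\in I$,
\[
s^2(x)=\ell h\Big\{x^4\rho(x)\int W^2+o(1)\Big\}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:scales}, $\ell/h^2\to0$ and $k\Delta/\ell\le2M\sqrt\Gamma\to0$. The means are negligible, because
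\begin{equation}\label{eq:means}
N^{-1}\sum_b(\Ep[H_b(x)])^2\lesssim N^{-1}\sum_b(\Ep[U_b^2+V_b^2])^2\lesssim\ell^2 .
\end{equation}
By \eqref{eq:mu} and \eqref{eq:varbound}, the $V$-term of $H_b$ has average second moment $o(\ell h)$. Next, $\varphi_U(\cdot/h)\to1$ in $C^2[-1,1]$, so $\|(1+z^2)(K_U-W)\|_\R\to0$. By \eqref{eq:varbound} again,
\[
s^2(x)=\Eb[U^4W^2((x-U)/h)]+o(\ell h).
\]
If we replace the factor $U^4$ by $(U^J)^4$, the fourth root of this expectation changes by $O(\sqrt\ell)=o((\ell h)^{1/4})$, by Minkowski's inequality. Now condition on $U^Z$ and apply \eqref{eq:local} with $y=x-U^Z$. With $\rho_4(z)=z^4\rho(z)$, we obtain
\[
s^2(x)=\ell h\,\Eb\int W^2(t)\rho_4(x-U-ht)dt+o(\ell h).
\]
The claim follows since $\Eb[U^2]\to0$, and $\rho_4$ is bounded on $\R$ and H\"older on $I'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:minimax}(a)}
Let $\mathcal G$ be a $T^{-6}$-net of $I$ with $O(T^6)$ points, and let $h\in\mathcal H$. By Lemma \ref{lem:kernel}, $\|S'\|_I\preceq1/(\ell h^2)\le T^5$. The summands of $S(x)$ are independent and bounded by Lemma \ref{lem:kernel}, and their variances are controlled by \eqref{eq:varbound}. Bernstein's inequality and a union bound over $\mathcal G$ show that, with probability at least $1-T^{-2}$,
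\[
\|S\|_I\preceq\sqrt{\frac{\log T}{Th}}+\frac{\log T}{Th}+\frac1T\preceq\sqrt{\frac{\log T}{Th}} .
\]
Combine this with Lemma \ref{lem:lin}, Markov's inequality and $\omega(h)\le1$. For $C_0$ large, depending only on $M$, $I$ and $W$,
\[
\Pr\{\|\hat\rho_h-\rho_h\|_I>\omega(h)\}\le T^{-2}+\frac{Ce^{C\Gamma}}{\sqrt T\,\omega(h)}\le2\sqrt{\frac h{\log T}} .
\]
The sum over $\mathcal H$ tends to zero. So, with probability tending to one uniformly,
\[
\|\hat\rho_h-\rho\|_I\le C_rh^r+\omega(h)\qquad\text{for all }h\in\mathcal H .
\]
On this event $A(h)\le2C_rh^r$, because $\omega$ is decreasing. If $h\le\hat h$, then $\|\hat\rho-\hat\rho_h\|_I\le A(\hat h)+2\omega(h)\le A(h)+4\omega(h)$. If $h>\hat h$, then $\|\hat\rho-\hat\rho_h\|_I\le A(h)+2\omega(\hat h)\le2A(h)+2\omega(h)$. Therefore
\begin{equation}\label{eq:oracle}
\|\hat\rho-\rho\|_I\le5\min_{h\in\mathcal H}\{C_rh^r+\omega(h)\}.
\end{equation}

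Since $\tau\Delta\le v^{3/2}$, we have $h_2\vee h_3\le\sqrt v\,\lambda^{-1/3}$. Either $v^{r+1/2}\le T^{-1/2}$ or $\lambda\gtrsim\log T$, so $h_*\to0$. Moreover $\Gamma(h_*)\le2\lambda$, and
\[
\frac{Th_*^{2r+1}}{\log T}\ge1\vee\frac Q{\lambda^{r+1/2}}\gtrsim e^{\lambda/2}.
\]
Take a dyadic $h$ between $\sqrt{8C_0}\,h_*$ and $2\sqrt{8C_0}\,h_*$. Then $C_0\Gamma(h)\le\lambda/4$, and hence $\omega(h)\lesssim h_*^r$. In particular $h\in\mathcal H$ for large $n$, and \eqref{eq:oracle} finishes the proof. \qed

\subsection{Proof of Theorem \ref{thm:boot}}
We use three known facts. Let $\mathbb G$ be a centered Gaussian vector in $\R^p$, $p\ge3$, with unit variances. Let $d_K$ denote the Kolmogorov distance and $|\cdot|_\infty$ the maximum norm.
\begin{enumerate}
\item[(F1)] Let $\zeta_1,\dots,\zeta_N$ be independent and centered, with $|\zeta_b|_\infty\le\Lambda$, and let $N^{-1/2}\sum_b\zeta_b$ have the covariance matrix of $\mathbb G$. Then $d_K(|N^{-1/2}\sum_b\zeta_b|_\infty,|\mathbb G|_\infty)\le C(\Lambda^2\log^5(pN)/N)^{1/4}$ \citep[Theorem 2.1]{CCKK22}.
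\item[(F2)] If $\mathbb G'$ is centered Gaussian and the two covariance matrices differ entrywise by at most $\eta$, then $d_K(|\mathbb G'|_\infty,|\mathbb G|_\infty)\le C\sqrt\eta\log p$ \citep[Proposition 2.1]{CCKK22}.
\item[(F3)] $\Pr\{z<|\mathbb G|_\infty\le z+\eta\}\le C\eta\sqrt{\log p}$ for all $z$ and $\eta>0$. This is Nazarov's inequality \citep[Lemma A.1]{CCK17}.
\end{enumerate}

It suffices to treat an arbitrary sequence of models in either case of Lemma \ref{lem:bias}. Indeed, under Assumption \ref{as:gen} the moment bound in case (ii) holds with probability at least $1-M'/\kappa$. We condition on $Z$, which does not change the law of $J$, and let $\kappa\to\infty$ at the end.

We have $\Gamma\le v/h^2+(v/h^2)^{3/2}\to0$, so $\preceq$ reduces to $\lesssim$. Also $T^{\delta-1}\le h\le T^{-1/(2r+1)}$, $N\ell/T\to1$ and $N\le T^4$. By Lemma \ref{lem:var}, $s^2\asymp\ell h$ on $I$. Call a sequence \emph{small} if it is $O_\Pr(T^{-c})$ for some $c>0$.

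\medskip
\textbf{Step 1: covariances.} We claim that
\begin{equation}\label{eq:cov}
\sup_{x,y\in I}\frac1{N\ell h}\Big|\sum_b\big\{\hat H_b(x)\hat H_b(y)-\Cov(H_b(x),H_b(y))\big\}\Big|
\end{equation}
is small. The products $H_b(x)H_b(y)$ are bounded, have average second moment $O(\ell h)$, and are $O(1/h)$-Lipschitz in $(x,y)$. By Bernstein's inequality on $\mathcal G^2$, their centered sum divided by $N\ell h$ is uniformly $O_\Pr(\sqrt{\log T/(Th)})$. By \eqref{eq:means}, passing from second moments to covariances costs $O(\ell/h)=O(h)$. Lemma \ref{lem:lin} gives
\begin{equation}\label{eq:Khat}
\|\hat K_Y-K_Y\|_\R+\|\hat K_Y'-K_Y'\|_\R=O_\Pr(N^{-1/2}).
\end{equation}
Since $\sum_b(U_b^4+V_b^4)=O_\Pr(N\ell)$, it follows that $\sum_b\|\hat H_b-H_b\|_I^2/(N\ell h)=O_\Pr(1/(Nh))$, which is small. The Cauchy--Schwarz inequality proves the claim. In particular, $\|\hat s/s-1\|_I$ is small.

\medskip
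\textbf{Step 2: the statistic.} The band covers $\rho$ exactly when
\[
\hat t:=\|\sqrt N\ell h\,x^2(\hat\rho_h-\rho)/\hat s\|_I\le\hat c .
\]
Let $\mathbb S=\sqrt N\ell hS/s$, and let $\mathbb G$ be the centered Gaussian vector with the covariance of $(\mathbb S(x))_{x\in\mathcal G}$. Apply (F1) with $\Lambda\asymp(\ell h)^{-1/2}$, so that $\Lambda^2/N\lesssim T^{-\delta}$. This gives $d_K(\|\mathbb S\|_{\mathcal G},|\mathbb G|_\infty)\to0$, and hence $\|\mathbb S\|_{\mathcal G}=O_\Pr(\sqrt{\log T})$. Both $S$ and $s^2/(\ell h)$ are $O(T^5)$-Lipschitz, so $\|\mathbb S\|_I-\|\mathbb S\|_{\mathcal G}$ is small. In $\hat t$, the remainder of Lemma \ref{lem:lin} contributes $O_\Pr(\sqrt h)$, and the bias contributes $O_\Pr(\sqrt{Th}\,h^r)$. With Step 1 we get $\hat t=\|\mathbb S\|_{\mathcal G}+o_\Pr((\log T)^{-1/2})$. By (F3), $d_K(\hat t,|\mathbb G|_\infty)\to0$.

\medskip
\textbf{Step 3: the bootstrap.} Write $\hat{\mathbb G}(x)=\langle\xi,\mathbf e(x)\rangle$, where $\mathbf e=\hat H/|\hat H|$ and $\hat H=(\hat H_b)_{b\le N}$. We have $|\mathbf e'|\le|\hat H'|/|\hat H|$, and on $\Omega$ we have $|\hat H_b'|\lesssim(U_b^2+V_b^2)/h$. So $\sup_I|\mathbf e'|=O_\Pr(h^{-3/2})$. Since $|\xi|=O_\Pr(T^2)$, the difference $\|\hat{\mathbb G}\|_I-\|\hat{\mathbb G}\|_{\mathcal G}$ is small. By \eqref{eq:cov}, (F2) and (F3), the Kolmogorov distance between the conditional law of $\|\hat{\mathbb G}\|_I$ and the law of $|\mathbb G|_\infty$ tends to zero in probability.

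Let $\Phi_n$ be the distribution function of $|\mathbb G|_\infty$, which is continuous. We have just shown that $\Phi_n(\hat c)\to1-\alpha$ in probability. By Step 2, $\Phi_n(\hat t)$ is asymptotically uniform on $[0,1]$. Hence $\Pr\{\hat t\le\hat c\}\to1-\alpha$.

\medskip
\textbf{Step 4: the width.} Apply \eqref{eq:varbound} to $K_Y'$ and use \eqref{eq:Khat}. This gives $\int_I|\hat H'|^2=O_\Pr(N\ell/h)$, so $\int_I|\mathbf e'|=O_\Pr(1/h)$. Rice's formula for the expected number of level crossings yields, for $z>0$,
\[
\Pr\{\|\hat{\mathbb G}\|_I>z\mid X_1,\dots,X_n\}\le\Big(1+\frac1\pi\int_I|\mathbf e'|\Big)e^{-z^2/2}.
\]
Thus $\hat c^{\,2}\le2\log(1/h)+O_\Pr(1)$. Lemma \ref{lem:var} and Step 1 now give \eqref{eq:width}. \qed

\section{Proofs of Theorems \ref{thm:minimax}(b) and \ref{thm:given}}

Here $\gamma=0$, $\sigma=1$, and $F$ has a density $f$. The integer $k$ is a free parameter, no longer given by \eqref{eq:tuning}.

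\subsection{Auxiliary lemmas}
Let $\Theta\in\R^{2k}$ consist of the first $k$ Brownian increments, followed by $\tau\varepsilon_1,\dots,\tau\varepsilon_k$. Let $\varpi$ be its density. For $t=1,\dots,k$ define the direction
\[
a_t=\Big(\tfrac1k,\dots,\tfrac1k;\ \big(1\{j\ge t\}-\tfrac jk\big)_{j=1}^k\Big)\in\R^{2k}.
\]
For an integer $d\ge0$ such that the weak derivatives $\partial_{a_t}^d\varpi$ are integrable functions, put
\[
\mI_d=\max_{t\le k}\int\frac{(\partial_{a_t}^d\varpi)^2}{\varpi},\qquad\text{with }0/0=0 .
\]
Let $w$ be the probability density proportional to $(1+x^2)^{-3}$, and let $c_0\in(0,1]$.

\begin{lemma}[Information inequality]\label{lem:info}
Let $G$ be a Schwartz function whose Fourier transform vanishes near zero, and suppose that $g=G^{(d)}$ satisfies $|g|\le w/2$. If $T\ge1$, the Kullback--Leibler divergence between the laws of $(X_1,\dots,X_n)$ satisfies
\[
\mathrm{KL}\big(\Pr_{c_0(w+g),F}\,\big\|\,\Pr_{c_0w,F}\big)\le3Te^{2k\Delta}\,\mI_d\int\frac{G^2}w .
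\]
\end{lemma}

\begin{proof}
All moments of $G$ and $g$ vanish. So under both laws, $J$ is a compound Poisson process with rate $c_0$ and centered jumps. Cut time into $\lceil n/k\rceil$ blocks of $k$ steps, adding observations at the end if necessary. For the first block let
\[
O=(X_1,\dots,X_k,L_{k\Delta}).
\]
For the other blocks, define the same vector after subtracting the value of $L$ at the start of the block. These vectors are i.i.d.\ and determine the sample. It suffices to bound the divergence for $O$.

Condition on the number $\nu$ of jumps in the first block, and on the indices $t_1,\dots,t_\nu$ of the sampling intervals that contain them. Their law is the same under both hypotheses. Let $\zeta_1,\dots,\zeta_\nu$ be the jump sizes. The linear map
\[
(\beta,\epsilon)\mapsto\big((\beta_1+\dots+\beta_j+\epsilon_j)_{j\le k},\ \beta_1+\dots+\beta_k\big)
\]
sends $a_t$ to $((1\{j\ge t\})_{j\le k},1)$, which is the effect on $O$ of a unit jump in interval $t$. Hence $O$ is the image under this map of
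\[
\Theta'=\Theta+\sum_{l=1}^\nu\zeta_la_{t_l}.
\]
For $s\in[0,1]$, let $p_s$ be the density of $\Theta'$ when the jump sizes have density $w_s=w+sg$. Integrating by parts $d$ times gives the identity in $L^1(\R^{2k})$
\[
\int\varpi(\cdot-\zeta a_t)g(\zeta)d\zeta=\int(\partial_{a_t}^d\varpi)(\cdot-\zeta a_t)G(\zeta)d\zeta .
\]
Differentiate $\prod_lw_s(\zeta_l)$ in $s$, and apply this identity to each of the $\nu$ terms. We obtain
\[
\frac{\partial_sp_s}{p_s}(\Theta')=\Ep_s\Big[\sum_{l=1}^\nu\frac{\partial_{a_{t_l}}^d\varpi}{\varpi}(\Theta)\,\frac{G(\zeta_l)}{w_s(\zeta_l)}\ \Big|\ \Theta'\Big].
\]
The variables $G(\zeta_l)/w_s(\zeta_l)$ are independent of each other and of $\Theta$, and have mean $\int G=0$. So the summands are orthogonal, however close the jumps are in time. By Jensen's inequality and $w_s\ge w/2$,
\[
\int\frac{(\partial_sp_s)^2}{p_s}\le2\nu\,\mI_d\int\frac{G^2}w .
\]
Since $p_s\le(3/2)^\nu p_0$,
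\[
\mathrm{KL}(p_1\|p_0)\le\int\frac{(p_1-p_0)^2}{p_0}\le\int_0^1\!\!\int\frac{(\partial_sp_s)^2}{p_0}\,ds\le2\nu(3/2)^\nu\,\mI_d\int\frac{G^2}w .
\]
Finally, $\nu$ is Poisson with mean $c_0k\Delta$, so $\Ep[2\nu(3/2)^\nu]\le3k\Delta e^{k\Delta/2}$. Sum over the blocks, using $\lceil n/k\rceil k\Delta\le T+k\Delta\le Te^{k\Delta}$.
\end{proof}

\begin{lemma}\label{lem:fano}
Let $h\to0$. Suppose that integers $k\ge1$ and $d\ge0$, depending on $n$, can be chosen so that
\begin{equation}\label{eq:Xi}
Th^{2r+1}\,\Xi\lesssim\log(1/h),\qquad\text{where }\ \Xi=e^{2k\Delta}(1+d)^6h^{2d}\,\mI_d .
\end{equation}
Then $h^r$ is a lower rate at $F$.
\end{lemma}

\begin{proof}
Fix a real Schwartz function $\phi$ with $\phi(0)=1$ whose Fourier transform is supported in $\{1\le|u|\le2\}$. Let $\phi_d$ have Fourier transform $\varphi_\phi(u)/(-\ii u)^d$, so that $\phi_d^{(d)}=\phi$. By Plancherel's theorem, $\int(1+z^2)^3\phi_d(z)^2dz\le C(1+d)^6$. Choose $D$ with $|\phi(z)|\le1/2$ for $|z|\ge D$, and choose $P\asymp1/h$ points $x_j\in I$ at mutual distances at least $Dh$. Put
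\[
G_j(x)=\epsilon h^{r+d}\phi_d\Big(\frac{x-x_j}h\Big),\qquad g_j(x)=G_j^{(d)}(x)=\epsilon h^r\phi\Big(\frac{x-x_j}h\Big).
\]
Then $|g_j|\le C\epsilon w$ and $\|g_j\|_{C^r(\R)}\le C\epsilon$. For a small fixed $c_0$ and all small $\epsilon$, we therefore have $|g_j|\le w/2$ and $\rho_j=c_0(w+g_j)\in\mR_r$. The $\rho_j$ are at mutual $\|\cdot\|_I$-distances at least $c_0\epsilon h^r/2$. By Lemma \ref{lem:info},
\[
\mathrm{KL}(\Pr_{\rho_j,F}\|\Pr_{c_0w,F})\le C\epsilon^2Th^{2r+1}\Xi\le C\epsilon^2\log P .
\]
Fano's inequality shows that every estimator satisfies
\[
\max_j\Pr_{\rho_j,F}\{\|\tilde\rho-\rho_j\|_I\ge c_0\epsilon h^r/4\}\ge1-C\epsilon^2-\frac{\log2}{\log P}.
\]
Choose $\epsilon$ with $C\epsilon^2\le\eta$.
\end{proof}

\begin{lemma}\label{lem:noise}
For $F=N(0,1)$ we have $\log\chi(z)=|z|^2$. For analytic $F$ we have $\log\chi(z)\le C_1|z|^2$ near zero. There is a law $F^\star$ with an entire density and fourth moment at most $3$ such that
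\begin{equation}\label{eq:star}
\log\chi(z)\le C_1(|z|^2\wedge|z|)\qquad\text{for all }z\in\mathbb C .
\end{equation}
\end{lemma}

\begin{proof}
The Gaussian case is a direct calculation. For analytic $F$, the map $z\mapsto f(\cdot+z)/f$ is bounded and analytic near zero, with values in $L^2(F)$. Its mean equals one for real $z$, and hence for complex $z$. Therefore $\chi(z)=1+\|f(\cdot+z)/f-1\|_{L^2(F)}^2\le1+C_1|z|^2$, by the Schwarz lemma.

For the last claim let $f=w*f_0$, where $f_0$ is the density proportional to $(\sin x/x)^8$. For real $x,y,t$,
\[
|f_0(y+\ii t)|\le Ce^{8|t|}(1+|y|)^{-8},\qquad c(1+|y|)^{-6}\le\frac{w(x+y)}{w(x)}\le C(1+|y|)^6 .
\]
So $f$ is entire and $f\asymp w$ on $\R$. In particular its fourth moment is finite. Moreover,
\[
|f(x+z)|\le\int w(x+\operatorname{Re}z-y)\,|f_0(y+\ii\operatorname{Im}z)|\,dy\le Ce^{14|z|}f(x).
\]
Thus $\chi(z)\le Ce^{28|z|}$. Together with the bound near zero, this gives \eqref{eq:star}. Rescaling $f$ to reduce its fourth moment changes only $C_1$.
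\end{proof}

\subsection{Proof of Theorem \ref{thm:minimax}(b)}
Let $F=F^\star$, and assume $C_1\ge1$.

\medskip
\textbf{Step 1.} We show that for small $h$, the integers $k$ and $d$ can be chosen so that
\begin{equation}\label{eq:decay}
\Xi\le Ce^{-c_1\Gamma(h)}
\end{equation}
for a constant $c_1>0$. Apply Cauchy's formula to $z\mapsto\varpi(y+za_t)$ on the circle $|z|=R$, and then the Cauchy--Schwarz inequality. For $d\ge1$ this gives
\begin{align*}
\mI_d&\le\frac{(d!)^2}{R^{2d}}\max_t\sup_{|z|=R}\int\frac{|\varpi(y+za_t)|^2}{\varpi(y)}dy\\
&\le\Big(\frac dR\Big)^{2d}\exp\Big\{\frac{R^2}{k\Delta}+C_1k\Big(\frac{R^2}{\tau^2}\wedge\frac R\tau\Big)\Big\}.
\end{align*}
For the second line, note that the integral factorizes. Each of the $k$ Gaussian coordinates has variance $\Delta$ and is shifted by $z/k$. Each of the $k$ noise coordinates is shifted by at most $R$ in modulus. With $R=edh$ we get
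\begin{equation}\label{eq:cauchy}
h^{2d}\mI_d\le\exp\Big\{-2d+\frac{e^2d^2h^2}{k\Delta}+C_1k\Big(\frac{e^2d^2h^2}{\tau^2}\wedge\frac{edh}\tau\Big)\Big\},
\end{equation}
which also holds for $d=0$. We use two choices of $(k,d)$.

First take $k=\lceil\tau/\sqrt\Delta\rceil$, so that $v\le k\Delta\le2v$ and $k/\tau^2\le2/v$. The exponent in \eqref{eq:cauchy} is at most $-2d+C_2d^2h^2/v$, where $C_2=e^2(1+2C_1)$. For $d=\lfloor v/(C_2h^2)\rfloor$ it is at most $-d$. Hence
\begin{equation}\label{eq:quadratic}
\Xi\le Ce^{-d/2}\le Ce^{-cv/h^2}.
\end{equation}
Let $C_3=2eC_1$. If $\sqrt\Delta/h\le C_3$, then $\Gamma(h)\le(1+C_3)v/h^2$, and \eqref{eq:decay} follows.

If $\sqrt\Delta/h>C_3$, take instead $k=\lfloor\tau/(C_3h)\rfloor\ge1$ and $d=\lfloor k\Delta/(2e^2h^2)\rfloor$. Each of the two positive terms in the exponent of \eqref{eq:cauchy} is then at most $d/2$. Also $2k\Delta\le4e^2h^2(d+1)\le(d+1)/4$ for small $h$. Hence
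\[
\Xi\le Ce^{-d/2}\le Ce^{-c\tau\Delta/h^3}.
\]
In this range $\Gamma(h)\le2\tau\Delta/h^3$, and \eqref{eq:decay} follows again.

\medskip
\textbf{Step 2.} We verify \eqref{eq:Xi} for $h=c_2h_*$, where $c_2=1\wedge\sqrt{c_1/2}$. If $h_*=h_1$, then $Th^{2r+1}\le\log T\lesssim\log(1/h)$, and we are done. Otherwise $\Gamma(h)\ge\lambda/c_2^2\ge2\lambda/c_1$ and $h\le\sqrt v$. By \eqref{eq:decay},
\[
Th^{2r+1}\Xi\lesssim e^{-2\lambda}Q\log T\le\frac{\log T}{e+Q}.
\]
If $Q\ge\log T$, this is bounded. If $Q<\log T$, then $h^{2r+1}\le(\log T)^2/T$, so $\log T\lesssim\log(1/h)$. Lemma \ref{lem:fano} finishes the proof. \qed

\subsection{Proof of Theorem \ref{thm:given}}
(a) Take $d=1$ and $k=\lceil\tau/\sqrt\Delta\rceil$. The scores of the coordinates of $\Theta$ are independent and centered, so
\[
\mI_1\le\frac1{k\Delta}+\frac k{\tau^2}\int\frac{(f')^2}f\lesssim\frac1v,\qquad\text{and}\qquad\Xi\lesssim\frac{h^2}v .
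\]
Thus \eqref{eq:Xi} holds for $h=(v\log T/T)^{1/(2r+3)}$, which proves the first claim. For this $h$ we have $h/h_1=(v/h_1^2)^{1/(2r+3)}$, and $v/h_1^2=Q^{2/(2r+1)}$. So $h_1^r$ is not an upper rate if $Q$ is unbounded. If $Q$ is bounded, then $h_2\vee h_3\le\sqrt v\lesssim h_1$, and Theorem \ref{thm:minimax}(a) applies.

(b) The proof of \eqref{eq:quadratic} uses only the bound $\log\chi(z)\le C_1|z|^2$ for $|z|\le R/\tau$, and there $R/\tau\le\sqrt\Delta/h$. For Gaussian noise the bound holds for all $z$. In the analytic case with $h\gtrsim h_2$, we have $\sqrt\Delta/h\lesssim(\lambda\sqrt\Delta/\tau)^{1/2}\to0$, so Lemma \ref{lem:noise} supplies the bound. Repeat Step 2 above with $v/h^2$ in place of $\Gamma(h)$ and $h_1\vee h_2$ in place of $h_*$. This gives the lower rate.

For the upper rate, note that $h_3\le h_2$ if and only if $\lambda\le\tau/\sqrt\Delta$. So Theorem \ref{thm:minimax}(a) covers the analytic case. For Gaussian noise, use the estimator with $k=\lceil\tau/\sqrt\Delta\rceil$ and with $v/h^2$ in place of $\Gamma(h)$ throughout. The bounds \eqref{eq:scales} remain valid. The requirement $k\ge M\tau/h$ was used only to bound $|\varphi_\varepsilon(t)|$ from below in Lemma \ref{lem:bias}, and now $|\varphi_\varepsilon(t)|^2=e^{-t^2}$ for all $t$. The proof of Theorem \ref{thm:minimax}(a) therefore applies with $h_1\vee h_2$ in place of $h_*$. \qed

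\end{document}
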